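\documentclass[a4paper,english]{article}
\usepackage[utf8]{inputenc}
\usepackage{babel,amsmath,amsthm,amssymb,mathrsfs,hyperref}

\newcommand*{\e}{\mathrm{e}}
\newcommand*{\ii}{\mathrm{i}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Rd}{{\mathbb{R}^d}}
\newcommand*{\E}{\mathbb{E}}
\renewcommand*{\P}{\mathbb{P}}
\newcommand*{\caF}{\mathcal{F}}
\newcommand*{\caH}{\mathcal{H}}
\newcommand*{\caO}{\mathcal{O}}
\newcommand*{\caW}{\mathcal{W}}
\newcommand*{\caY}{\mathcal{Y}}
\newcommand{\sn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

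\title{Random-field Solutions to Semilinear Stochastic Wave Equations:
the Critical Dimension is Seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider systems of semilinear stochastic wave equations in dimension
$d\geq4$, where the fundamental solution is not a measure. The nonlinearities
are smooth and may depend on time and space, the noise coefficient is bounded,
and the spectral measure of the noise is dominated at infinity by that of a
Riesz kernel $|x|^{-\beta}$, $0<\beta<2$. We prove that for $d\leq7$ there is a
unique global random-field solution, that it has moments of all orders, and that
it is H\"older continuous of every order below the optimal value $1-\beta/2$.
Neither stationarity nor an affine structure is required. The bound on the
dimension is sharp: for every $d\geq8$ we construct a system in the same class
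whose solution has infinite moments.
\end{abstract}

{\bf 2020 Mathematics Subject Classification:} Primary: 60H15, 35L71;
Secondary: 60H07, 60G17

\bigskip

{\bf Keywords:} stochastic wave equation, random-field solutions, critical
dimension, H\"older continuity, Malliavin calculus, Strichartz estimates

\section{Introduction}
A basic question about a stochastic partial differential equation (SPDE) is
whether its solution has values at points, and whether these values form a
continuous function. We study it for the semilinear wave equation
\begin{equation}\label{eq:SPDE}
\begin{cases}
(\partial_t^2-\Delta)u=\gamma(t,x,u)+\sigma(t,x,u)\dot F(t,x),
 &(t,x)\in(0,T]\times\Rd,\\
u(0)=u_0,\quad \partial_tu(0)=u_1,
\end{cases}
\end{equation}
where $u$ takes values in $\R^k$, $k\geq1$, and $F$ is a real Gaussian noise,
white in time and homogeneous in space. Let $\Lambda$ be the fundamental solution
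and $I_0$ the free wave with data $(u_0,u_1)$. The mild form of
\eqref{eq:SPDE} is
\begin{align}\label{eq:mild}
u(t,x)=I_0(t,x)&+\int_0^t\int_\Rd\Lambda(t-s,x-y)\gamma(s,y,u(s,y))\,dy\,ds\notag\\
&+\int_0^t\int_\Rd\Lambda(t-s,x-y)\sigma(s,y,u(s,y))\,F(ds,dy),
\end{align}
and a \emph{random-field solution} satisfies this identity at every $(t,x)$.

For $d\leq3$ the kernel $\Lambda(t)$ is a nonnegative measure. Existence and
moment bounds then follow from \cite{walsh,dalang}, and the optimal H\"older
exponent for $d=3$ was found in \cite{dalangsanz}. For $d\geq4$ the kernel is a
distribution of positive order, and pointwise bounds on $\sigma(u)$ no longer
control the integrals in \eqref{eq:mild}. Function-valued solutions still exist
\cite{peszat,dalangmueller,ACS}, but they are defined only for almost every $x$.

The closest earlier result is due to Conus and Dalang \cite{conusdalang}. They
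constructed a square-integrable random-field solution in every dimension for
equations that are stationary in space, which excludes non-constant data and
$x$-dependent coefficients. They obtained higher moments and H\"older continuity
only for affine multiplicative noise. Ascanelli and S\"u\ss\ \cite{AS} removed
stationarity for linear equations, and singled out as unsolved the case of
nonstationary nonlinear equations whose fundamental solution is a general
distribution. See \cite{ebina} for a more recent account of the difficulties in
high dimensions.

In this article we treat both questions for \eqref{eq:SPDE} with smooth
coefficients and bounded $\sigma$. Suppose that the spectral measure $\mu$ of the
noise satisfies
\begin{equation}\label{eq:mu}
\mu(d\xi)\leq C|\xi|^{\beta-d}\,d\xi\quad\text{on }\{|\xi|>1\},
\qquad 0<\beta<2.
\end{equation}
This includes every Riesz covariance $|x|^{-\beta}$ for which the linear equation
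has a random-field solution. Our main result, Theorem \ref{thm:main}, states that
for $4\leq d\leq7$ and every $T$, equation \eqref{eq:SPDE} has a unique
random-field solution, with moments of all orders and paths that are H\"older
continuous of every order below
\[\alpha:=1-\beta/2.\]
Theorem \ref{thm:counter} shows that this conclusion is false as soon as
\begin{equation}\label{eq:super}
(d-1)^2>8(d-\beta),
\end{equation}
that is, for $d=8$ and $\beta>15/8$, for $d=9$ and $\beta>1$, and for $d\geq10$
and every $\beta$. Hence, in a dimension $d\geq4$, \emph{all the equations of our
class have solutions with finite moments of every order if and only if
$d\leq7$.}

To prove Theorem \ref{thm:main} we condition on the part of the noise with
frequencies at most $L$. The fluctuation of $\sigma(u)$ around its conditional
mean cannot focus at a point, in any dimension. This follows from a Morrey-type
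bound for the Malliavin derivative, viewed as an operator. The conditional mean
can focus, and we show that it is smooth enough by translating the high
frequencies of the noise relative to the low ones. The resulting bootstrap closes
for $d\leq7$. It is modelled on the deterministic theory of
$(\partial_t^2-\Delta)u=f(u)$ for $f$ with bounded derivatives, where smoothness
persists for $d\leq9$ by Brenner and von Wahl \cite{BvW}. Likewise, the idea of a
cascade of focusing waves in Theorem \ref{thm:counter} comes from Tao's
deterministic counterexample for $d\geq11$ \cite{tao}.

Some cases are left open. Unlike \cite{AS}, we keep the principal part of the
operator constant. The counterexample is a system with a time-dependent
coefficient, and its covariance is comparable to, but different from, the Riesz
kernel. We do not decide the cases $d=8$, $\beta\leq15/8$ and $d=9$,
$\beta\leq1$.

The plan of the article is the following. Section \ref{sec:stochastics} contains
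the assumptions, the notion of solution and the probabilistic tools. Section
\ref{sec:wave} applies them to \eqref{eq:SPDE}. We collect estimates for
$\Lambda$ in Section \ref{sec:kernel} and bound the fluctuations in Section
\ref{sec:fluct}. The two theorems are stated and proved in Sections
\ref{sec:low} and \ref{sec:high}.

Throughout, $d\geq4$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, $D=-\ii\partial$,
and $\caF$ is the Fourier transform. We also write $\Lambda(t)$ for the operator
$\sin(t|D|)/|D|$. The symbol $\|\cdot\|$ denotes a Hilbert space norm, by default
that of $L^2(\Rd)$, or an operator norm, while $\|\cdot\|_p$ is the norm of
$L^p(\Omega)$, $2\leq p<\infty$. For a random field $f$ we put
\[|f|_p:=\sup_{(t,x)\in[0,T]\times\Rd}\|f(t,x)\|_p.\]
The letters $K,L,M$ denote elements of $\{1,2,4,\dots\}$. We fix smooth
Littlewood--Paley projections with $\sum_KP_K=\mathrm{id}$. The symbol of $P_K$ is
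supported in $\{K/2\leq|\xi|\leq2K\}$ for $K\geq2$, and in $\{|\xi|\leq2\}$ for
$K=1$. Constants implicit in $\lesssim$ may depend on the equation, on $T$ and on
fixed exponents, but not on frequencies, radii or points.

\section{Stochastic integration and spatially non-homogeneous semilinear SPDEs}
\label{sec:stochastics}
In this section we give a meaning to \eqref{eq:mild} and prepare some
inequalities. Let $\mu$ be a symmetric, nonnegative, locally finite measure on
$\Rd$, and let $F$ be a centred Gaussian process with
\[\E[F(\phi)F(\psi)]=\int_0^T\int_\Rd
\caF\phi(t)(\xi)\overline{\caF\psi(t)(\xi)}\,\mu(d\xi)\,dt.\]
Its filtration is denoted by $(\mathscr F_t)$.

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}
\item[\bf(A1)] The measure $\mu$ satisfies \eqref{eq:mu}.
\item[\bf(A2)] The maps $\gamma,\sigma:[0,T]\times\Rd\times\R^k\to\R^k$ are
measurable, and smooth in $(x,u)$. The functions $\sigma$, $\partial_u\gamma$ and
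$\gamma(\cdot,\cdot,0)$ are bounded, as is each of their derivatives in $(x,u)$.
\item[\bf(A3)] $u_0,u_1\in C_b^\infty(\Rd;\R^k)$.
\end{enumerate}
\end{assumption}

Let $A_1=\{|\xi|\leq1\}$ and $A_M=\{M/2<|\xi|\leq M\}$ for $M\geq2$. Choose an
orthonormal basis $(g_j)$ of $L^2(\mu)$ such that
$g_j(-\xi)=\overline{g_j(\xi)}$ and each $g_j$ is supported in one set $A_M$. We
then write $j\sim M$, and $j\preceq L$ or $j\succ L$ according as $M\leq L$ or
$M>L$. With independent Brownian motions $W_j$ we have
\[\dot F=\sum_je_j(x)\dot W_j(t),\qquad
e_j(x)=\int\e^{\ii x\cdot\xi}g_j(\xi)\,\mu(d\xi).\]
If $A$ is a bounded operator from $L^2$ to a Hilbert space, Parseval's identity
gives
\begin{equation}\label{eq:parseval}
\sum_{j\sim M}\|A(e_jv)\|^2=\int_{A_M}\|A(\e^{\ii\xi\cdot}v)\|^2\,\mu(d\xi).
\end{equation}
The same holds for $v\in L^1$ when $A$ is integration over $\Rd$. Replacing $e_j$
by $\partial^\nu e_j$ multiplies $\mu$ by $|\xi^\nu|^2$. By (A1) we have
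$\sup_\eta\int\langle\xi+\eta\rangle^{-2}\mu(d\xi)<\infty$, and
\begin{gather}
\sum_j\|\Lambda(t)(e_jv)\|^2\lesssim\|v\|^2,\qquad
\sum_{j\sim M}\|e_jv\|^2\lesssim M^\beta\|v\|^2,\label{eq:HS}\\
\sum_{j\succ L}\Big|\int e_jv\,dx\Big|^2\lesssim L^{\beta-d}\|v\|^2
\qquad(v\in L^1\cap L^2).\label{eq:highnoise}
\end{gather}

Put $Z_\gamma=\gamma(\cdot,\cdot,u)$, $Z_\sigma=\sigma(\cdot,\cdot,u)$ and
\[I_\gamma(t)=\int_0^t\Lambda(t-s)Z_\gamma(s)\,ds,\qquad
I_\sigma(t)=\sum_j\int_0^t\Lambda(t-s)\big(e_jZ_\sigma(s)\big)\,dW_j(s).\]
Suppose first that $\gamma,\sigma,u_0,u_1$ vanish for $x$ outside a bounded set.
By \eqref{eq:HS}, the Picard iterates for $u=I_0+I_\gamma+I_\sigma$ converge in
$L^p(\Omega;L^2)$, uniformly in $t$, to a unique solution. By finite speed of
propagation, the iterates, the solution and the coefficients are all supported in
a fixed ball $\caO$.

In general, multiply $\gamma,\sigma,u_0,u_1$ by $\chi(x-x_0)$, where
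$\chi\in C_0^\infty$ equals one on $B(0,T+2)$. This does not change the solution
on $[0,T]\times B(x_0,1)$. Patching gives a unique predictable solution with
$\sup_t\E\|u(t)\|^2_{L^2(B)}<\infty$ for every ball $B$. This is the
\emph{function-valued solution}, compare \cite{peszat}. The bounds in Assumption
\ref{ass} for the cut-off equations and the radius of $\caO$ do not depend on
$x_0$. \emph{Until the end of Section \ref{sec:low}, all estimates concern such a
cut-off equation.}

Following \cite{dalang,conusdalang}, we define the integrals at a point by
regularization. Let $(\psi_n)\subset C_0^\infty$ be a standard sequence of
mollifiers.

\begin{definition}
A predictable, $L^2(\Omega)$-continuous process $u$ is a \emph{random-field
solution} if \eqref{eq:mild} holds almost surely for every $(t,x)$, each integral
being the $L^2(\Omega)$-limit of the integral with $\Lambda(t-s)\star\psi_n$ in
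place of $\Lambda(t-s)$.
\end{definition}

The regularized integrals are $\psi_n\star I_\gamma(t)$ and
$\psi_n\star I_\sigma(t)$. A random-field solution is therefore a function-valued
solution, and is unique up to modification. Conversely, a random-field solution
exists if $I_\gamma$ and $I_\sigma$ have $L^2(\Omega)$-continuous versions.

Let $\E_L$ be the conditional expectation given $(W_j)_{j\preceq L}$. By
independence it preserves adaptedness, and
\begin{equation}\label{eq:EL}
\E_LI_\sigma(t)=\sum_{j\preceq L}\int_0^t
\Lambda(t-s)\big(e_j\E_LZ_\sigma(s)\big)\,dW_j(s).
\end{equation}
Let $\mathbf D^L$ be the Malliavin derivative with respect to
$(W_j)_{j\succ L}$, with values in $H_L=L^2([0,T];\ell^2(\{j\succ L\}))$. The
Gaussian Poincar\'e inequality in $L^p$ \cite{pisier}, applied conditionally,
states that
\begin{equation}\label{eq:poincare}
\|X-\E_LX\|_p\leq C_p\big\|\,\|\mathbf D^LX\|_{H_L}\big\|_p.
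\end{equation}
We also use the Burkholder inequality
\begin{equation}\label{eq:BDG}
\Big\|\sum_j\int_0^tf_j\,dW_j\Big\|_{L^p(\Omega;E)}\leq
C_{p,E}\Big\|\Big(\int_0^t\sum_j\|f_j\|_E^2\,ds\Big)^{1/2}\Big\|_p
\end{equation}
for predictable $f_j$. It holds for $E=L^q$, $2\leq q<\infty$ (see \cite{NVW}),
and for every Hilbert space $E$ with a constant depending only on $p$.

The next lemma is a variant of the decomposition of the Coulomb kernel into balls
from \cite{FdL}. Equip the set of balls $B(z,r)$, $0<r\leq1$, with the measure
$\varpi(dB)=r^{-\beta-d-1}\,dz\,dr$.

\begin{lemma}\label{lem:balls}
If $v\in L^2$ is supported in $\caO$ and $A$ is a bounded operator from
$L^2(\caO)$ to a Hilbert space, then
\[\sum_j\|A(e_jv)\|^2\lesssim\int\|A(1_Bv)\|^2\,\varpi(dB),\]
with a constant independent of $A$ and $v$.
\end{lemma}
\begin{proof}
After expanding in an orthonormal basis of the target space, it suffices to show
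$\int|\caF\psi|^2d\mu\lesssim\int|\int_B\psi|^2\varpi(dB)$ for $\psi\in L^2$
supported in $\caO$. By Plancherel's theorem the right-hand side is a multiple of
\[\int|\caF\psi(\xi)|^2\int_0^1r^{d-\beta-1}|\caF1_{B(0,1)}(r\xi)|^2\,dr\,d\xi
\gtrsim\|\psi\|^2_{H^{(\beta-d)/2}}.\]
This controls the region $|\xi|>1$ by (A1). It also controls
$\sup_{|\xi|\leq1}|\caF\psi(\xi)|^2$, because $\psi$ is supported in $\caO$.
\end{proof}

For a random operator $A$ let $\sn{A}_p=(\E\Tr|A|^p)^{1/p}$. We need a known
martingale form of Lust-Piquard's noncommutative Khintchine inequality
\cite{LP,PX}, and include its short proof. For other uses of random operator
bounds in dispersive equations see \cite{DNY,CGLLO}.

\begin{lemma}\label{lem:matrix}
Let $p$ be an even integer and let $A_j$ be predictable Hilbert--Schmidt operators
with $\E\int_0^t\sum_j\|A_j\|^2_{HS}\,ds<\infty$. Then
$X=\sum_j\int_0^tA_j\,dW_j$ satisfies
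\[\sn{X}_p^2\leq C_p\int_0^t\Big(\sn{\textstyle\sum_jA_j^*A_j}_{p/2}
+\sn{\textstyle\sum_jA_jA_j^*}_{p/2}\Big)\,ds.\]
\end{lemma}
\begin{proof}
Compression by finite-rank projections decreases the right-hand side, so it is
enough to consider matrices. Passing to
$\big(\begin{smallmatrix}0&A_j\\A_j^*&0\end{smallmatrix}\big)$ and stopping, we may
assume that they are symmetric and that the martingale $X$ is bounded.
Diagonalizing $X$ and using Young's inequality, we find
$\Tr(X^lAX^{p-2-l}A)\leq\Tr(X^{p-2}A^2)$ for $0\leq l\leq p-2$. By It\^o's formula
and H\"older's inequality, $f=\E\Tr X^p$ thus satisfies
$f'\leq\frac{p(p-1)}2f^{1-2/p}\sn{\sum_jA_j^2}_{p/2}$. Integration gives the
claim.
\end{proof}

\section{Application to semilinear stochastic wave equations}\label{sec:wave}

\subsection{Estimates for the fundamental solution}\label{sec:kernel}
Write $\Lambda_K(t)$ both for $P_K\Lambda(t)$ and for its convolution kernel. The
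operator has norm $O(K^{-1})$ on $L^2$. For $0\leq t\leq T$ the kernel satisfies
\begin{gather}
\|\Lambda_K(t,\cdot)\|+K^{-1}\|\partial_t\Lambda_K(t,\cdot)\|\lesssim K^{d/2-1},
\label{eq:L2kernel}\\
|\Lambda_K(t,x)|\lesssim K^{d-1}(1+Kt)^{-\frac{d-1}2}
\big(1+K\big||x|-t\big|\big)^{-2d},\label{eq:kernel}
\end{gather}
by Plancherel's theorem and stationary phase, respectively; see \cite{sogge}.
Strichartz' inequality \cite{strichartz} says that $\e^{\pm\ii t|D|}$ maps
$\dot H^{1/2}$ to $L^{2(d+1)/(d-1)}(\R^{1+d})$. If $d\leq7$, this exponent is at
least $8/3$, and interpolation with the $L^2$-bound gives
\begin{equation}\label{eq:strichartz}
\|\Lambda_K(\cdot)v\|_{L^{8/3}([0,T]\times\Rd)}\lesssim K^{-1/2}\|v\|
\qquad(d\leq7).
\end{equation}

\begin{lemma}\label{lem:twoballs}
If $B,B'$ are balls of radii $r,r'$, then
\[\|1_B\Lambda(t)\|\lesssim r,\qquad
\|1_B\Lambda(t)1_{B'}\|\lesssim\frac{rr'}{t+r}.\]
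\end{lemma}
\begin{proof}
The first bound follows from H\"older's inequality, since $\Lambda(t)$ maps $L^2$
to $H^1\subset L^{2d/(d-2)}$. Its adjoint, applied to $B'$, gives the second bound
when $t\leq r$. Let $t>r$. Any sphere meets $B$ in a set of area $O(r^{d-1})$, and
similarly for $B'$. Hence \eqref{eq:kernel} and Schur's test yield
\[\|1_B\Lambda_K(t)1_{B'}\|\lesssim
K^{-1}\min\big\{1,(Krr'/t)^{(d-1)/2}\big\}.\]
As $(d-1)/2>1$, the sum over $K$ is $O(rr'/t)$.
\end{proof}

\begin{lemma}\label{lem:shell}
If $M\geq2$, $t>0$ and $Y\in L^2\cap L^\infty$, then for all $x$
\[\sum_{j\sim M}|\Lambda_K(t)(e_jY)(x)|^2\lesssim
M^{\beta-d+1}K^{d-3}\min\big\{\|Y\|_{L^\infty}^2,\ Kt^{1-d}\|Y\|^2\big\}.\]
\end{lemma}
\begin{proof}
Put $\phi=|\Lambda_K(t,x-\cdot)|$ and
$\varrho(y)=M^d\langle My\rangle^{-2d}$. By \eqref{eq:parseval}, (A1) and
Plancherel's theorem, the sum is
$\lesssim M^{\beta-d}\|\varrho\star(\phi|Y|)\|^2$. The integral of $\varrho$ over
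any sphere is $O(M)$, so \eqref{eq:kernel} implies
\begin{gather*}
\|\varrho\star\phi\|_{L^\infty}\lesssim MK^{d-2}(1+Kt)^{-\frac{d-1}2},\qquad
\|\varrho\star\phi\|_{L^1}\lesssim K^{-1}(1+Kt)^{\frac{d-1}2},\\
\|\varrho\star\phi^2\|_{L^\infty}\lesssim MK^{d-2}t^{1-d}.
\end{gather*}
The first line gives $\|\varrho\star\phi\|^2\lesssim MK^{d-3}$, and thus the first
bound. The second bound follows from the second line and
$(\varrho\star(\phi|Y|))^2\leq(\varrho\star\phi^2)(\varrho\star|Y|^2)$.
\end{proof}

\subsection{Fluctuations around the conditional mean}\label{sec:fluct}
The results of this section hold under Assumption \ref{ass} in every dimension
$d\geq4$.

\begin{proposition}\label{prop:fluct}
Let $0<\theta<1$ and $Z\in\{Z_\gamma,Z_\sigma\}$. If $\phi\in L^2$ is
deterministic and supported in a ball of radius $r\leq1$, then for all $p$
\[\Big\|\int\phi\,\big(Z(t)-\E_LZ(t)\big)\,dx\Big\|_p\lesssim
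\big(rL^{(\beta-d)/2}\big)^\theta\|\phi\|.\]
\end{proposition}
\begin{proof}
We may assume that $\theta>\beta/2$, and that $p$ is an even integer with
$1-2/p\geq\theta$ and $2\theta-2d/p>\beta$. Let $u^{(n)}$ be the Picard iterates,
with $u^{(0)}=I_0$. We regard $V_n(t)=\mathbf D^Lu^{(n)}(t)$ as a Hilbert--Schmidt
operator from $H_L$ to $L^2(\caO;\R^k)$. The chain rule, the rule for
differentiating It\^o integrals \cite[Chapter 1]{nualart} and \eqref{eq:HS} show
by induction that $V_n$ exists, with $V_0=0$ and
\begin{align*}
V_{n+1}(t)=Q_n(t)&+\int_0^t\Lambda(t-s)b_n(s)V_n(s)\,ds\\
&+\sum_j\int_0^t\Lambda(t-s)e_ja_n(s)V_n(s)\,dW_j(s).
\end{align*}
Here $a_n=\partial_u\sigma(\cdot,\cdot,u^{(n)})$ and
$b_n=\partial_u\gamma(\cdot,\cdot,u^{(n)})$ are uniformly bounded multiplication
operators supported in $\caO$, and
\[Q_n(t)f=\sum_{j\succ L}\int_0^tf_j(s)\,
\Lambda(t-s)\big(e_j\sigma(s,\cdot,u^{(n)}(s))\big)\,ds,\qquad f\in H_L.\]
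We shall estimate
\[y_n(t)=\sup_{B=B(z,r),\ r\leq1}r^{-\theta}\sn{1_BV_n(t)}_p.\]
Covering $\caO$ by unit balls, we see that $\sn{V_n(t)}_p\lesssim y_n(t)$. In
particular $\sn{1_BV_n(t)}_p\lesssim r^\theta y_n(t)$ for balls of any radius. Fix
now a ball $B$ of radius $r\leq1$.

Apply \eqref{eq:highnoise} and Lemma \ref{lem:twoballs} to the adjoint of
$1_BQ_n(t)$. Since $\sigma$ is bounded, its operator norm is
$O(rL^{(\beta-d)/2})$. Its Hilbert--Schmidt norm is $O(1)$ by \eqref{eq:HS}.
Therefore
\[\sn{1_BQ_n(t)}_p\lesssim(rL^{(\beta-d)/2})^{1-2/p}
\leq(rL^{(\beta-d)/2})^\theta.\]
By Lemma \ref{lem:twoballs}, the term with $b_n$ contributes at most
$Cr\int_0^ty_n(s)\,ds$.

For the stochastic integral we use Lemma \ref{lem:matrix} with
$A_j=1_B\Lambda(\tau)e_jaV$, where $\tau=t-s$, $a=a_n(s)$ and $V=V_n(s)$. Let
$B^+$ be the ball concentric with $B$ of radius $r+\tau$. Finite speed of
propagation means that $1_B\Lambda(\tau)=1_B\Lambda(\tau)1_{B^+}$. For
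$f\in H_L$, Lemmas \ref{lem:balls} and \ref{lem:twoballs} give
\begin{align*}
\sum_j\|A_jf\|^2&\lesssim\int\Big(\frac{rr'}{r+\tau}\Big)^{2\theta}
\|1_{B'}1_{B^+}Vf\|^2\,\varpi(dB')\\
&\lesssim\Big(\frac r{r+\tau}\Big)^{2\theta}\|1_{B^+}Vf\|^2
\int_0^1(r')^{2\theta-\beta-1}\,dr',
\end{align*}
where $r'$ is the radius of $B'$. This is an inequality between nonnegative
operators on $H_L$, and it implies
$\sn{\sum_jA_j^*A_j}_{p/2}\lesssim r^{2\theta}y_n(s)^2$.

Next, Lemma \ref{lem:balls} with $A=V^*$ gives the operator inequality
\[\sum_jA_jA_j^*\leq C\,1_B\Lambda(\tau)a
\Big(\int1_{B'}VV^*1_{B'}\,\varpi(dB')\Big)a^*\Lambda(\tau)1_B.\]
Fix $r'$ and $z_0\in[0,2r')^d$. The balls $B_l=B(z_0+2r'l,r')$,
$l\in\mathbb Z^d$, are disjoint, and $O((r')^{-d})$ of them meet $\caO$. The
operator $\sum_l1_{B_l}VV^*1_{B_l}$ is block diagonal, so
\[\sn{\textstyle\sum_l1_{B_l}VV^*1_{B_l}}_{p/2}
=\Big(\sum_l\sn{1_{B_l}V}_p^p\Big)^{2/p}
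\lesssim(r')^{2\theta-2d/p}y_n(s)^2.\]
Integrating in $z_0$ and $r'$, and using Lemma \ref{lem:twoballs}, we obtain
\[\sn{\textstyle\sum_jA_jA_j^*}_{p/2}\lesssim
r^2y_n(s)^2\int_0^1(r')^{2\theta-2d/p-\beta-1}\,dr'\lesssim r^2y_n(s)^2.\]

Altogether, $y_{n+1}(t)^2\leq CL^{\theta(\beta-d)}+C\int_0^ty_n(s)^2ds$. Hence
$y_n(t)\lesssim L^{\theta(\beta-d)/2}$ uniformly in $n$. If $\phi$ is supported in
$B$, the derivative $\mathbf D^L$ of
$\int\phi\,\sigma(t,\cdot,u^{(n)}(t))\,dx$ has norm at most
$C\|1_BV_n(t)\|\|\phi\|$, and likewise for $\gamma$. We apply
\eqref{eq:poincare} and let $n\to\infty$.
\end{proof}

\begin{corollary}\label{cor:fluct}
For $I\in\{I_\gamma,I_\sigma\}$, $0<\theta<1$ and all $K,L,p$,
\[|P_K(I-\E_LI)|_p+K^{-1}|\partial_tP_K(I-\E_LI)|_p
\lesssim K^{d/2-1}L^{\theta(\beta-d)/2}.\]
\end{corollary}
\begin{proof}
We may assume $\theta>\beta/2$. Put $\phi_s=\Lambda_K(t-s,x-\cdot)$. By
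\eqref{eq:EL}, $P_K(I_\sigma-\E_LI_\sigma)(t,x)$ equals
\[\sum_j\int_0^t\!\int e_j\phi_s(Z_\sigma-\E_LZ_\sigma)\,dy\,dW_j
+\sum_{j\succ L}\int_0^t\!\int e_j\phi_s\,\E_LZ_\sigma\,dy\,dW_j.\]
The second term is estimated by \eqref{eq:BDG}, \eqref{eq:highnoise} and
\eqref{eq:L2kernel}, since $\E_LZ_\sigma$ is bounded. For the first we use
\eqref{eq:BDG}, Lemma \ref{lem:balls}, Minkowski's inequality and Proposition
\ref{prop:fluct}. The square of its $L^p(\Omega)$-norm is at most a constant times
\[L^{\theta(\beta-d)}\int_0^t\!\int r^{2\theta}\|1_B\phi_s\|^2\,\varpi(dB)\,ds
\lesssim L^{\theta(\beta-d)}K^{d-2}.\]
For $I_\gamma$, cover $\caO$ by unit balls and apply Proposition
\ref{prop:fluct} directly. Since $\Lambda(0)=0$, the time derivatives are given by
the same integrals with $\partial_t\Lambda_K$ in place of $\Lambda_K$.
\end{proof}

\subsection{Stochastic wave equations -- the case of dimension at most seven}
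\label{sec:low}
We can now turn to the main result.

\begin{theorem}\label{thm:main}
Let $4\leq d\leq7$, $k\geq1$ and $T>0$, and let Assumption \ref{ass} hold. Then
\eqref{eq:SPDE} has a unique random-field solution on $[0,T]\times\Rd$. It has a
continuous version, and for every $p<\infty$ and every
$0<\alpha'<\alpha=1-\beta/2$,
\[\sup_{x_0\in\Rd}\E\Big[\|u\|^p_{C^{\alpha'}([0,T]\times B(x_0,1))}\Big]<\infty.\]
\end{theorem}

The proof needs two more lemmas. The first contains the numerical fact that makes
dimension seven admissible.

\begin{lemma}\label{lem:exponents}
For $m\in[0,7]$, $z\in[0,1]$, $a=1-z$ and $y\in[0,\beta z]$, put
\begin{align*}
E_1&=y-2z+(m-2)a, & E_2&=\tfrac13\big(4y-(4+m)z+(3m-8)a\big),\\
E_3&=y-2a+(5-m)z, & E_4&=-2y-2a+\big(4-\tfrac{m-1}7\big)z.
\end{align*}
There is $c_0\in(0,\alpha]$, depending only on $\beta$, such that
$\min\{E_1,E_3\}\leq-c_0$ if $m\leq2$, and $\min\{E_1,\dots,E_4\}\leq-c_0$ if
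$m\geq2$.
\end{lemma}
\begin{proof}
By compactness it suffices to show that the minima are negative. If $z=0$, then
$E_3=-2$. If $z>0$ and $m\leq2$, then $E_1\leq(\beta-2)z<0$.

In the remaining case divide by $z$, so that $z=1$ and $a,y\geq0$, and suppose
that all four quantities are nonnegative. From $E_4\geq0$ we get
$y\leq2-a-(m-1)/14$. Inserting this in $E_1$, $E_2$ and in $E_3\geq0$ gives
\[E_1\leq(m-3)a-\frac{m-1}{14},\qquad
3E_2\leq\frac{30-9m}7+3(m-4)a,\qquad a\leq\frac{33-5m}{14}.\]
If $m\leq3$, then $E_1<0$. If $m=3+s$ with $0<s<1$, then $E_1\geq0$ forces
$a\geq(2+s)/(14s)$, and so $E_2\leq-(5s^2-3s+2)/(14s)<0$. If $m\geq4$, the upper
bound on $a$ gives $E_2\leq-(5m^2-47m+112)/14$, which is negative because
$47^2<20\cdot112$. Each case is a contradiction.
\end{proof}

The second lemma is a Moser-type estimate. For an integer $n\geq1$ and
$0<\kappa\leq1$, we define on $L^2(0,1)$ the Hilbert norm
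\[[f]^2=\inf_{g\in H^n(0,1)}
\big(\|f-g\|^2_{L^2(0,1)}+\kappa^2\|g\|^2_{H^n(0,1)}\big).\]

\begin{lemma}\label{lem:moser}
Let $\Phi:[0,1]\times\R^k\to\R^k$ be smooth, and let $\Phi(\cdot,0)$ and
$\partial_v\Phi$ be bounded together with all their derivatives. For $R>0$ we
have, uniformly in $\kappa$ and in $v_0\in\R^k$,
\[[\Phi(\cdot,f)]\lesssim[f]+\kappa+\big\|(|f-v_0|-R)_+\big\|_{L^2(0,1)}.\]
Moreover, $[\lambda\mapsto\e^{\ii\lambda\zeta}]\gtrsim1$ whenever
$|\zeta|^{-n}\lesssim\kappa$.
\end{lemma}
\begin{proof}
The last term is the $L^2$-distance from $f$ to its pointwise projection onto the
closed ball $\overline{B(v_0,R)}$. Since $\Phi$ is Lipschitz in $v$ and
$[\cdot]\leq\|\cdot\|_{L^2}$, we may assume $|f-v_0|\leq R$.

Extend functions to $(-1,2)$ by a higher-order reflection. This extension is
bounded in $L^2$, $L^\infty$ and $H^n$, and it preserves constants. Then convolve
at scale $\kappa^{1/n}$ with a kernel in $C_0^\infty(-1,1)$ that has integral one
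and vanishing moments of orders $1,\dots,n-1$. Call the resulting operator $S$.
For every $h$, the quantity $\|h-Sh\|_{L^2}+\kappa\|Sh\|_{H^n}$ is bounded both by
$C\|h\|_{L^2}$ and by $C\kappa\|h\|_{H^n}$, hence by $C[h]$.

The function $g=Sf$ satisfies $|g-v_0|\lesssim1$. By the Gagliardo--Nirenberg
inequality, a product of derivatives of $g$ of positive orders adding up to at
most $n$ has $L^2$-norm $O(1+\|g^{(n)}\|_{L^2})$. Thus
$\|\Phi(\cdot,g)\|_{H^n}\lesssim1+\|g\|_{H^n}$, and
\[[\Phi(\cdot,f)]\lesssim\|f-g\|_{L^2}+\kappa(1+\|g\|_{H^n})\lesssim[f]+\kappa.\]

For the last assertion, test $\e^{\ii\lambda\zeta}$ against
$\psi(\lambda)\e^{-\ii\lambda\zeta}$, where $\psi\in C_0^\infty(0,1)$ has integral
one. Integration by parts gives
$1\lesssim\|\e^{\ii\lambda\zeta}-g\|_{L^2}+|\zeta|^{-n}\|g\|_{H^n}$ for all $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $0<\varepsilon\leq c_0/100$. Let $K_*$ be the largest dyadic number not
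exceeding $K^{1-\varepsilon}$.

\smallskip\noindent{\it First step: Decomposition of the solution.}
Put $\rho_K=P_K(u-\E_{K_*}u)$. Corollary \ref{cor:fluct} with
$\theta=1-\varepsilon$ gives
\begin{equation}\label{eq:rho}
|\rho_K|_p\lesssim K^{-\alpha+d\varepsilon}.
\end{equation}
Let $\tilde P_K$ be a smooth projection whose symbol equals one on
$\{K/4\leq|\xi|\leq4K\}$ and is supported in $\{K/8\leq|\xi|\leq8K\}$. For the
finitely many $K$ with $K_*>K/8$, let instead $\tilde P_K=\mathrm{id}$. Put
$Y_K^\sigma=\tilde P_K\E_{K_*}Z_\sigma$ and
$Y_K^\gamma=\tilde P_K\E_{K_*}Z_\gamma$, and note that $Y_K^\sigma$ is uniformly
bounded. For $j\sim M$ the spectrum of $e_j$ lies in $\{|\xi|\leq M\}$. Hence
\eqref{eq:EL} yields
\begin{equation}\label{eq:decomp}
u=I_0+\sum_K\rho_K+\sum_K\Big(w_K^\gamma+\sum_{M\leq K_*}w_{K,M}\Big),
\end{equation}
where
\[w_K^\gamma(t)=\int_0^t\Lambda_K(t-s)Y_K^\gamma\,ds,\qquad
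w_{K,M}(t)=\sum_{j\sim M}\int_0^t\Lambda_K(t-s)(e_jY_K^\sigma)\,dW_j.\]
We call these terms \emph{pieces}, and assign the value $M=1$ to $w_K^\gamma$.

Below, $L^q_{t,x}$ means $L^q([0,T]\times\Rd)$. Consider the statement
\begin{equation}\tag{$S_m$}
\|Y_K^\sigma\|_{L^p(\Omega;L^2_{t,x})}+\|Y_K^\gamma\|_{L^p(\Omega;L^2_{t,x})}
\leq C_pK^{-m/2}\quad\text{for all $K$ and $p$}.
\end{equation}
The $L^2$-theory gives $(S_0)$. In the next three steps we assume $(S_m)$ for some
$m\in[0,7]$ and deduce $(S_{m+c_0/4})$.

\smallskip\noindent{\it Second step: Four bounds for each piece.}
Every piece $w$ satisfies, for all $p$,
\begin{align}
\|w\|^2_{L^p(\Omega;L^2_{t,x})}&\lesssim M^\beta K^{-2-m},\label{eq:w1}\\
\|w\|^2_{L^p(\Omega;L^{8/3}_{t,x})}&\lesssim M^\beta K^{-1-m},\label{eq:w2}\\
|w|_p^2&\lesssim M^\beta K^{5-m},\label{eq:w3}\\
|w|_p^2&\lesssim M^{-2\beta}K^{4-(m-1)/7}\qquad\text{if }m\geq1.\label{eq:w4}
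\end{align}
To obtain the first three, apply \eqref{eq:BDG} in $L^2_{t,x}$, $L^{8/3}_{t,x}$
and $\R^k$, respectively. Then use the $L^2$-bound for $\Lambda_K$,
\eqref{eq:strichartz} and \eqref{eq:L2kernel}, together with the second inequality
in \eqref{eq:HS}. For $w_K^\gamma$, Minkowski's inequality replaces
\eqref{eq:BDG}.

If $M=1$, \eqref{eq:w4} follows from \eqref{eq:w3}. If $M\geq2$, put
$\tau_0=K^{(1-m)/d}$. Use the first bound of Lemma \ref{lem:shell} for
$t-s\leq\tau_0$ and the second for $t-s>\tau_0$. This gives
\[|w|_p^2\lesssim M^{\beta-d+1}K^{d-3}\big(\tau_0+K^{1-m}\tau_0^{1-d}\big)
=2M^\beta K^{-2}(K/M)^{d-1}K^{(1-m)/d}.\]
The last expression is nondecreasing in $d$. Setting $d=7$ and using
$\beta-6\leq-2\beta$, we obtain \eqref{eq:w4}.

\smallskip\noindent{\it Third step: Translating the high frequencies of the noise.}
Fix $L\geq2$. For $|h|\leq1/L$ let
\[\dot F^h=\sum_{j\preceq L}e_j\dot W_j+\sum_{j\succ L}e_j(\cdot-h)\dot W_j.\]
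Given $(W_j)_{j\preceq L}$, the noises $F^h$ and $F$ have the same law. If a
random field $f$ is a functional of $F$, let $f^h$ be the same functional of
$F^h$, and put
\[\delta_hf(t,x)=f^h(t,x+h)-f(t,x).\]
In each of the norms in \eqref{eq:w1}--\eqref{eq:w4}, the norm of $\delta_hf$ is
at most twice that of $f$. Suppose in addition that $f$ depends only on
$(W_j)_{j\preceq L}$ and has spectrum in $\{|\xi|\leq2K\}$. Then $f^h=f$, and
$\delta_hf$ is the convolution of $f$ with a kernel of $L^1$-norm $O(K/L)$. In
this case each norm gains a factor $K/L$.

We claim that there is $R$, independent of $L$, such that for all $p$
\begin{equation}\label{eq:excess}
\sup_{|h|\leq1/L}\big\|(|\delta_hu|-R)_+\big\|^2_{L^p(\Omega;L^2_{t,x})}
\lesssim L^{-m-c_0/2}.
\end{equation}
We apply the inequality
$(|\sum f_l|-\sum b_l)_+\leq\sum|f_l|1_{\{|f_l|>b_l\}}$ to the increments of the
terms in \eqref{eq:decomp}. The threshold is $b=1$ for $I_0+\sum_K\rho_K$, and
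$b=\max\{K,L\}^{-\varepsilon}$ for each piece. The sum of the thresholds is at
most a constant $R=R(\varepsilon)$.

Since $\delta_hu$ is supported in a fixed ball $\caO'$, we only have to integrate
over $[0,T]\times\caO'$. For every $l\geq1$,
\[\big\|f1_{\{|f|>b\}}\big\|_{L^p(\Omega;L^2([0,T]\times\caO'))}
\lesssim b^{1-l}|f|_{pl}^l.\]
So if $|f|_p\lesssim L^{-c}b$ for some $c>0$ and all $p$, the contribution of $f$
is smaller than any power of $L^{-1}$. We then call $f$ negligible.

For $K\leq L$ write $\rho_K=P_K(u-\E_Lu)+\E_L\rho_K$. Corollary \ref{cor:fluct}
and \eqref{eq:rho} show that $|\delta_h(I_0+\sum_K\rho_K)|_p$ is at most a
constant times
\[L^{-1}+\sum_{K\leq L}\Big(K^{d/2-1}L^{(1-\varepsilon)(\beta-d)/2}
+\frac KLK^{-\alpha+d\varepsilon}\Big)+\sum_{K>L}K^{-\alpha+d\varepsilon}
\lesssim L^{-\alpha+d\varepsilon}.\]
This term is therefore negligible.

By \eqref{eq:w1}, a piece with $K\geq L$ has norm $O(K^{-\alpha-m/2})$ in
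$L^p(\Omega;L^2_{t,x})$. The sum of these norms is $O(L^{-(m+\alpha)/2})$.

For a piece $w$ with $K<L$, write $K=L^z$ and $M^\beta=L^y$. Its threshold is
$b=L^{-\varepsilon}$, and $\delta_hw$ gains the factor $K/L=L^{-a}$. Let
$f=\delta_hw\,1_{\{|\delta_hw|>b\}}$, so that
$|f|^2\leq b^{-2/3}|\delta_hw|^{8/3}$. In the notation of Lemma
\ref{lem:exponents}, the bounds \eqref{eq:w1}--\eqref{eq:w4} become
\begin{gather*}
\|f\|^2_{L^p(\Omega;L^2_{t,x})}\lesssim L^{-m+\min\{E_1,E_2+\varepsilon\}},\\
|\delta_hw|_p^2\lesssim L^{E_3},\qquad
|\delta_hw|_p^2\lesssim L^{E_4}\quad\text{if }m\geq1.
\end{gather*}
By that lemma, either the first quantity is $O(L^{-m-c_0+\varepsilon})$, or
$\delta_hw$ is negligible. There are $O(\log^2L)$ such pieces, and
\eqref{eq:excess} follows.

\smallskip\noindent{\it Fourth step: Regularity of the conditional means.}
Let $K$ be large and take $L=K_*$. Define $[\cdot]$ with an integer
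$n\geq10/\varepsilon$ and $\kappa=(L/K)^n\leq K^{-10}$. Let $\caY$ be the Hilbert
space of functions of $(x,\lambda)\in\Rd\times(0,1)$ with
$\|f\|_\caY^2=\int[f(x,\cdot)]^2dx$. Fix a coordinate vector $\mathbf e$, set
$h=\lambda\mathbf e/L$, and define
\[U(t,x,\lambda)=u^h(t,x+h),\quad
\tilde Z_\sigma=\sigma(t,x+h,U),\quad\tilde Z_\gamma=\gamma(t,x+h,U).\]
Since $\Lambda(t)$ commutes with translations,
\[U(t)=I_0(t,\cdot+h)+\int_0^t\Lambda(t-s)\tilde Z_\gamma\,ds
+\sum_j\int_0^t\Lambda(t-s)(\tilde e_j\tilde Z_\sigma)\,dW_j,\]
where $\tilde e_j=e_j(x+h)$ for $j\preceq L$ and $\tilde e_j=e_j(x)$ for
$j\succ L$. The rough part of the noise thus no longer depends on $\lambda$.

We have
\begin{equation}\label{eq:HSY}
\sum_j\|\Lambda(t)(\tilde e_jf)\|_\caY^2\lesssim\|f\|_\caY^2.
\end{equation}
Indeed, this holds with $L^2(\Rd;L^2(0,1))$ in place of $\caY$, by
\eqref{eq:HS}. It also holds with $L^2(\Rd;H^n(0,1))$, by Leibniz' rule, because
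the family $\partial_\lambda^l\tilde e_j$, $l\geq1$, corresponds in
\eqref{eq:parseval} to the measure
$(\xi\cdot\mathbf e/L)^{2l}1_{\{|\xi|\leq L\}}\mu\leq\mu$. Splitting $f$ as in the
definition of $[\cdot]$ gives \eqref{eq:HSY}.

For each $(t,x)$ we apply Lemma \ref{lem:moser} with $v_0=u(t,x)$. The
coefficients have compact support in $x$, so
\[\|\tilde Z_\sigma(t)\|_\caY^2+\|\tilde Z_\gamma(t)\|_\caY^2\lesssim
\|U(t)\|_\caY^2+\kappa^2+\int_0^1\big\|(|\delta_hu(t)|-R)_+\big\|^2\,d\lambda.\]
Also $\|I_0(t,\cdot+h)\|_\caY\lesssim\kappa$, and
$\sup_t\E\|U(t)\|_\caY^p$ is finite because $[\cdot]\leq\|\cdot\|_{L^2}$. Now
\eqref{eq:BDG}, \eqref{eq:HSY}, \eqref{eq:excess} and Gronwall's lemma give
\begin{equation}\label{eq:ZY}
\|\tilde Z_\sigma\|^2_{L^p(\Omega;L^2([0,T];\caY))}
+\|\tilde Z_\gamma\|^2_{L^p(\Omega;L^2([0,T];\caY))}
\lesssim\kappa^2+L^{-m-c_0/2}\lesssim K^{-m-c_0/4}.
\end{equation}

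The noises $F^h$ and $F$ have the same conditional law. Hence
$\E_L\tilde Z_\sigma(t,x,\lambda)=(\E_LZ_\sigma)(t,x+h)$, and by Plancherel's
theorem
\[\|\E_L\tilde Z_\sigma(t)\|_\caY^2=(2\pi)^{-d}\int
|\caF\E_LZ_\sigma(t)(\xi)|^2\,
\big[\lambda\mapsto\e^{\ii\lambda\xi\cdot\mathbf e/L}\big]^2\,d\xi.\]
If $|\xi|\geq K/8$, then by Lemma \ref{lem:moser} the last factor is bounded below
for at least one coordinate vector $\mathbf e$. The same applies to $Z_\gamma$.
Summing over $\mathbf e$ and using Jensen's inequality and \eqref{eq:ZY}, we
obtain $(S_{m+c_0/4})$.

\smallskip\noindent{\it Fifth step: Conclusion.}
After finitely many iterations we reach $(S_7)$. Then \eqref{eq:w3} gives
$|w|_p\lesssim K^{-\alpha}$ for each piece. By \eqref{eq:L2kernel}, the same
argument bounds $K^{-1}\partial_tw$. Together with Corollary \ref{cor:fluct} for
$L=K_*$, this yields
\[|P_KI|_p+K^{-1}|\nabla_{t,x}P_KI|_p\lesssim K^{-\alpha+d\varepsilon},
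\qquad I\in\{I_\gamma,I_\sigma\}.\]
So $\sum_KP_KI(t,x)$ converges in $L^p(\Omega)$, uniformly in $(t,x)$, to a
version of $I$ with
\[\|I(t,x)-I(t',x')\|_p\lesssim(|t-t'|+|x-x'|)^{\alpha-d\varepsilon}.\]
In particular the random-field solution exists; uniqueness was shown in Section
\ref{sec:stochastics}. Since $\varepsilon$ is arbitrarily small and $p$ is
arbitrarily large, Kolmogorov's criterion gives the H\"older bound. No constant
depends on the centre $x_0$ of the cut-off.
\end{proof}

\begin{example}[Riesz noise]
Let $\dot F$ have spatial covariance $|x|^{-\beta}$, $0<\beta<2$, and let
$4\leq d\leq7$. Theorem \ref{thm:main} applies to
\[(\partial_t^2-\Delta-c(t,x))u+\sin u=\sigma(u)\dot F\]
for all $c\in C([0,T];C_b^\infty(\Rd))$, $\sigma\in C_b^\infty(\R)$ and data in
$C_b^\infty(\Rd)$. For this noise the exponent $1-\beta/2$ in the theorem cannot
be increased even if $\gamma=0$ and $\sigma=1$; see \cite{conusdalang}.
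\end{example}

\subsection{Stochastic wave equations -- the case of dimension at least eight}
\label{sec:high}
In this section we show that the restriction $d\leq7$ is necessary. We write
$B_r=B(0,r)$.

\begin{theorem}\label{thm:counter}
Let $d\geq8$ and $0<\beta<2$ satisfy \eqref{eq:super}, and let $T>0$. There exist
a noise satisfying {\rm(A1)} whose spatial covariance is comparable to
$|x|^{-\beta}$, a coefficient $\sigma\in C([0,T];C_b^\infty(\R^{2d};\R^{2d}))$
independent of $x$, and $u_0\in C_0^\infty$, with the following property. For all
sufficiently large $p$, the function-valued solution of \eqref{eq:SPDE} with
$\gamma=0$ and $u_1=0$ satisfies
\[\E\int_0^T\int_{B_1}|u(t,x)|^p\,dx\,dt=\infty.\]
\end{theorem}

The mechanism is the following. If $d$ components of $u$ are close to $Nx$ in a
small region, a bounded smooth function of them can produce a pulse of width
$1/N$ on the backward light cone of $(T,0)$. The pulse focuses. With a probability
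that is only polynomially small, it makes the other $d$ components close to $N'x$
in a smaller region, with $N'\gg N$. The two groups of components then exchange
roles.

We first choose the noise. Let $\chi_\delta$ be an even, smooth angular cut-off at
scale $\delta$, with values in $[0,1]$. It equals one at angles at most $\delta$
from the $\xi_1$-axis and zero at angles larger than $2\delta$. Put
\[\mu(d\xi)=(1-\chi_\delta(\xi))|\xi|^{\beta-d}\,d\xi.\]
A smooth dyadic part of $\chi_\delta|\xi|^{\beta-d}$ at $|\xi|\approx2^l$,
$l\in\mathbb Z$, has Fourier transform
$O(\delta^{d-1}2^{l\beta}(1+\delta2^l|x|)^{-3})$. The sum over $l$ is
$O(\delta^{d-1-\beta}|x|^{-\beta})$. We fix $\delta$ so small that the covariance
is positive and comparable to $|x|^{-\beta}$.

Let $y_0=(3/4,0,\dots,0)$. Fix $0<\delta'<1/20$ so that $x-y$ makes an angle of at
most $\delta/4$ with the first axis whenever $x\in B_{2\delta'}$ and
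$y\in B(y_0,3\delta')$. Put $\caH^l=H^l\times H^{l-1}$. A deterministic source
$z(\tau,y)$, where $\tau$ is the time remaining, produces the Cauchy data
\[\caW(z)=\sum_j\int_{1/2}^1
\big(\Lambda(\tau),\partial_\tau\Lambda(\tau)\big)\big(e_jz(\tau)\big)\,dW_j(\tau).\]
The next lemma says that the rough waves emitted near $y_0$ miss the origin.

\begin{lemma}\label{lem:micro}
If $z(\tau)$ is supported in $B(y_0,2\delta')$ for all $\tau$, then for every
integer $l\geq1$
\[\E\|\caW(z)\|^2_{\caH^l(B_{\delta'})}\lesssim\sup_\tau\|z(\tau)\|^2_{H^l}.\]
\end{lemma}
\begin{proof}
By \eqref{eq:parseval} and $\int\langle\xi\rangle^{-2}d\mu<\infty$, it suffices to
show that
\[\big\|(\Lambda(\tau),\partial_\tau\Lambda(\tau))(\e^{\ii\xi\cdot}z)
\big\|_{\caH^l(B_{\delta'})}\lesssim\langle\xi\rangle^{-1}\|z\|_{H^l}\]
for $\xi$ in the support of $\mu$. Let $b(\eta)$ be a symbol of order zero that
vanishes for $|\eta|\leq1$ and at angles at most $\delta/2$ from the first axis,
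and equals one when $|\eta|\geq2$ and the angle is at least $3\delta/4$.

On the support of $1-b$ we have
$\langle\eta-\xi\rangle\gtrsim\langle\eta\rangle+\langle\xi\rangle$. Hence
$\|(1-b(D))(\e^{\ii\xi\cdot}z)\|_{H^{l-1}}\lesssim
\langle\xi\rangle^{-1}\|z\|_{H^l}$, and the energy estimate handles this part.

On the support of $b$, the $\eta$-gradients of the phases
$(x-y)\cdot\eta\pm\tau|\eta|$ are bounded away from zero for $x\in B_{2\delta'}$
and $y\in B(y_0,3\delta')$. The kernels of $\Lambda(\tau)b(D)$ and
$\partial_\tau\Lambda(\tau)b(D)$ are therefore smooth there, uniformly in $\tau$.
This part is bounded by
$C\|\e^{\ii\xi\cdot}z\|_{H^{-1}}\lesssim\langle\xi\rangle^{-1}\|z\|_{H^1}$.
\end{proof}

We now choose the parameters and the pulse. Let $q=(d-1)/4>1$. By
\eqref{eq:super} there is $\varepsilon\in(0,1)$ with
\begin{equation}\label{eq:q}
q(1+\varepsilon)-1<\frac{d-3}2-\frac{d-\beta}{2q}.
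\end{equation}
Fix an integer $n_0$ with $\varepsilon n_0>2d+2+dq(1+\varepsilon)$, and put
$n=n_0+d$.

For $\tau>0$ one has
$\Lambda(\tau,y)=c_d\,\chi_+^{-(d-1)/2}(\tau^2-|y|^2)$. Here $\chi_+^s$ is the
analytic continuation in $s$ of $\vartheta_+^s/\Gamma(s+1)$. It is a nonzero
distribution, homogeneous of degree $s$, with derivative $\chi_+^{s-1}$; see
\cite[Sections 3.2 and 6.2]{hormander}. Choose a real
$\varphi\in C_0^\infty(\R)$ with
\[m_l:=\langle\chi_+^{-(d-1)/2-l},\varphi\rangle\neq0\qquad(0\leq l<n_0).\]
This only requires avoiding finitely many hyperplanes. Let
$\psi\in C_0^\infty(B(y_0,\delta'))$ equal one on $B(y_0,\delta'/2)$. Let
$\zeta_1,\dots,\zeta_d$ be nonzero real test functions with disjoint supports in
$\{|\tau-3/4|<\delta'/2\}$, and put $\zeta=(\zeta_1,\dots,\zeta_d)$. For
$\lambda\geq1$ and $v,y\in\Rd$ define
\[s_\lambda(\tau,v)=\varphi\big(\lambda\tau^2-|v|^2/\lambda\big)
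\psi(v/\lambda)\zeta(\tau),\qquad z_\lambda(\tau,y)=s_\lambda(\tau,\lambda y).\]
Each $v$-derivative of $s_\lambda$ is bounded uniformly in $\lambda$, because
$|v|\leq\lambda$ on its support. Finally, for a pair $f=(f_0,f_1)$ define the
normalized jet
\[J_\lambda f=\big(\lambda^{-a-|\nu|}\partial^\nu f_a(0)\big)_{a\in\{0,1\},\
a+|\nu|<n_0}.\]

\begin{lemma}\label{lem:jets}
For large $\lambda$, the covariance matrix of $J_\lambda\caW(z_\lambda)$ is
bounded below by $c\lambda^{d-3}\,\mathrm{id}$, with $c>0$.
\end{lemma}
\begin{proof}
The $d$ components have disjoint supports in time and are thus independent.
Consider the first one, and denote its source by $z$. The variance of a linear
combination of the entries of its jet is $\iint|\Theta_\lambda|^2\mu(d\xi)d\tau$,
where
\[\Theta_\lambda(\tau,\xi)=\sum_{a,\nu}c_{a,\nu}\lambda^{-a-|\nu|}
\int(\partial_\tau^a\partial^\nu\Lambda)(\tau,-y)\,
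\e^{\ii\xi\cdot y}z(\tau,y)\,dy.\]
Use $\vartheta=\tau^2-|y|^2$ and $y/|y|$ as coordinates. Then
$(\partial_\tau^a\partial^\nu\Lambda)(\tau,-y)$ equals
$c_d(2\tau)^a(2y)^\nu\chi_+^{-(d-1)/2-a-|\nu|}(\vartheta)$, plus terms with fewer
derivatives on $\chi_+^{-(d-1)/2}$. By homogeneity,
\[\langle\chi_+^{-s},\varphi(\lambda\cdot)g\rangle
=\lambda^{s-1}\langle\chi_+^{-s},\varphi\,g(\cdot/\lambda)\rangle\]
for smooth $g$. It follows that $\lambda^{-(d-3)/2}\Theta_\lambda$ converges,
locally uniformly in $(\tau,\xi)$, to
\[\Theta=\frac{c_d\zeta_1(\tau)}{2\tau}\int_{|y|=\tau}
\pi(\tau,y)\psi(y)\e^{\ii\xi\cdot y}\,dS(y),\quad
\pi=\sum_{a,\nu}c_{a,\nu}m_{a+|\nu|}(2\tau)^a(2y)^\nu.\]

Restrict $\xi$ to a ball on which the density of $\mu$ is positive and bounded. It
suffices to show that $\iint|\Theta|^2d\mu\,d\tau$ is a positive definite form in
$(c_{a,\nu})$. Suppose it vanishes. As $\Theta$ is analytic in $\xi$, the
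polynomial $\pi=\pi_0(y)+\tau\pi_1(y)$ then vanishes on an open part of the cone
$\tau=|y|$. Since $|y|$ is not a rational function, $\pi_0=\pi_1=0$. Hence all
$c_{a,\nu}$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $N_1$ be large and define
\[N_{i+1}=N_i^{q(1+\varepsilon)},\quad r_i=N_i^{-1/q},\quad\lambda_i=N_ir_i,\quad
\kappa_i=\frac{r_{i+1}}{r_i}=\frac{N_i^{-\varepsilon}}{\lambda_i}.\]
All constants below are independent of $i$ and $N_1$.

\smallskip\noindent{\it First step: The system.}
Stage $i$ consists of the times $t=T-r_i\tau$ with $1/2\leq\tau\leq1$. For large
$N_1$ the stages are disjoint subsets of $[0,T)$. Write
$u=(u',u'')\in\Rd\times\Rd$. In odd stages we call $u'$ the input and $u''$ the
output, and in even stages the reverse. During stage $i$, the noise coefficient of
the input is zero, and that of the output is $i^{-1}s_{\lambda_i}(\tau,v)$, where
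$v$ is the value of the input. Outside the stages, $\sigma=0$. Thanks to the
factor $i^{-1}$, we have $\sigma\in C([0,T];C_b^\infty)$. Choose $u_0''=0$, and
$u_0'\in C_0^\infty$ with $u_0'(x)=N_1x$ on $B_{T+4}$.

Let $v_i$ be the free wave that coincides with the input during stage $i$, and put
\[X_i=\big(v_i(T,r_i\cdot),\,r_i\partial_tv_i(T,r_i\cdot)\big),\qquad
G_i=\big\{\|X_i-(\lambda_iy,0)\|_{\caH^n(B_4)}\leq N_i^{-d}\big\}.\]
Then $G_i\in\mathscr F_{T-r_i}$, and $G_1$ holds surely. We claim that
\begin{equation}\label{eq:step}
\P(G_{i+1}\mid\mathscr F_{T-r_i})\geq N_i^{-C}\quad\text{on }G_1\cap\dots\cap G_i.
\end{equation}
To prove this, we condition on $\mathscr F_{T-r_i}$, work on that event, and drop
the index $i$ from $N,r,\lambda,\kappa$.

\smallskip\noindent{\it Second step: The output is conditionally Gaussian.}
Use the variable $y=x/r$. By the local energy estimate, the input during stage $i$
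is $\lambda y+\rho(\tau,y)$ with $\|\rho(\tau)\|_{H^n(B_3)}\lesssim N^{-d}$. The
function $z=1_{B_3}s_\lambda(\tau,\lambda y+\rho)$ is determined by the
conditioning, and it is supported in $B(y_0,2\delta')$ if $N_1$ is large. On
$B_3$,
\[z-z_\lambda=\int_0^1\partial_vs_\lambda(\tau,\lambda y+\vartheta\rho)\rho\,
d\vartheta.\]
The map $(y,v)\mapsto\partial_vs_\lambda(\tau,\lambda y+v)$ has $C^n$-norm
$O(\lambda^n)$, and $n>d/2$. The product and composition estimates in $H^n(B_3)$,
interpolated with the obvious $L^2$-bound, give
\begin{equation}\label{eq:z}
\|z-z_\lambda\|_{H^l}\lesssim\lambda^lN^{-d},\qquad
\|z\|_{H^l}\lesssim\lambda^l\qquad(0\leq l\leq n).
\end{equation}

Put $R_\kappa(f_0,f_1)=(f_0(\kappa\cdot),\kappa f_1(\kappa\cdot))$. Since $\mu$ is
homogeneous, $r^{(1+\beta)/2}\dot F(T-r\tau,ry)$ has the law of $\dot F$, and we
form $\caW$ with this noise. Sources outside $B_3$ do not reach $B_{\delta'}$
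within the remaining time. Therefore, on $B_4$,
\[X_{i+1}=R_\kappa f,\qquad f=X^{\rm old}+i^{-1}r^{(3-\beta)/2}\caW(z).\]
Here $X^{\rm old}=0$ if $i=1$, and $X^{\rm old}=R_{\kappa_{i-1}}X_{i-1}$
otherwise. We have $\kappa_{i-1}\lambda_{i-1}\leq1$ and
$\kappa_{i-1}^{-1}\leq N$. So $G_{i-1}$ and Sobolev's embedding give
$|J_\lambda X^{\rm old}|\lesssim1$ and
$\|X^{\rm old}\|_{\caH^n(B_4)}\lesssim N^d$.

\smallskip\noindent{\it Third step: Reduction to the jet.}
By Lemma \ref{lem:micro}, \eqref{eq:z} and the Gaussian tail bound, outside an
event of conditional probability at most $C\e^{-cN^2}$ we have
\[\|f\|_{\caH^l(B_{\delta'})}\lesssim N^{d+1}\lambda^l\qquad(1\leq l\leq n).\]
Let $\Pi f$ be the pair of Taylor polynomials determined by $J_\lambda f$. We
estimate the derivatives of $f-\Pi f$ with $a+|\nu|<n_0$ by Taylor's formula and
Sobolev's embedding, and the higher ones by scaling. Outside the same event this
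gives
\begin{align*}
\|R_\kappa(f-\Pi f)\|_{\caH^n(B_4)}
&\lesssim\kappa^{n_0}\|f\|_{\caH^n(B_{\delta'})}
+\sum_{l=n_0}^n\kappa^{l-d/2}\|f\|_{\caH^l(B_{\delta'})}\\
&\lesssim N^{2d+1-\varepsilon n_0},
\end{align*}
where we used $\kappa\lambda=N^{-\varepsilon}$, $\lambda\leq N$ and
$\kappa^{-1}\leq N^2$. By the choice of $n_0$, the left-hand side is at most
$\frac12N_{i+1}^{-d}$ when $N_1$ is large.

Let $f^*=(N_{i+1}ry,0)$, so that $R_\kappa f^*=(\lambda_{i+1}y,0)$. Since
$\kappa\lambda\leq1$,
\[\|R_\kappa(\Pi f-f^*)\|_{\caH^n(B_4)}\lesssim|J_\lambda f-J_\lambda f^*|.\]
Thus, outside the exceptional event, $G_{i+1}$ occurs whenever
\begin{equation}\label{eq:target}
|J_\lambda f-J_\lambda f^*|\leq c_1N_{i+1}^{-d},
\end{equation}
where $c_1>0$ is a small constant.

\smallskip\noindent{\it Fourth step: The probability of the cascade.}
The vector $J_\lambda f$ is conditionally Gaussian, of fixed dimension, with mean
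$O(1)$. Apply Lemma \ref{lem:micro}, \eqref{eq:z} and Sobolev's embedding with a
loss of $d$ derivatives. They show that the covariance of $J_\lambda f$ is
$O(N^{2d})$, and that
$\E|J_\lambda\caW(z-z_\lambda)|^2\lesssim(\lambda/N)^{2d}\leq1$. By Lemma
\ref{lem:jets}, the covariance of $J_\lambda f$ is therefore at least
$cA^2\,\mathrm{id}$, where
\[A=i^{-1}r^{(3-\beta)/2}\lambda^{(d-3)/2}
=i^{-1}N^{\frac{d-3}2-\frac{d-\beta}{2q}}.\]
On the other hand, $|J_\lambda f^*|\lesssim N_{i+1}/N=N^{q(1+\varepsilon)-1}$. By
\eqref{eq:q}, this power of $N$ is at most $A$ for all $i$ if $N_1$ is large.
Consequently the density of $J_\lambda f$ is at least $N^{-C}$ on the ball defined
by \eqref{eq:target}. The volume of this ball is also at least a fixed negative
power of $N$. After subtracting $C\e^{-cN^2}$ we obtain \eqref{eq:step}.

Since $N_1\cdots N_{i-1}\leq N_i^{1/(q-1)}$, it follows that
$\P(G_i)\geq N_i^{-C'}$ for a constant $C'$. On $G_i$ we have
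$|u(t,x)|\geq\lambda_i/2$ for $t$ in stage $i$ and $r_i\leq|x|\leq2r_i$. Hence
\[\E\int_0^T\int_{B_1}|u|^p\,dx\,dt\geq
c_p\,N_i^{\,p(1-1/q)-(d+1)/q-C'}\quad\text{for every }i.\]
For large $p$ the exponent is positive, and we let $i\to\infty$.
\end{proof}

\end{document}
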